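# Complete control of directed currents by switching a driven lattice on and off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that switching one of two superimposed driven lattices on and off gives complete control over a classical ensemble of noninteracting particles. Every area-preserving rearrangement of a bounded part of phase space can be approximated in mean square by a finite sequence of switches. This holds however weak the switched lattice is, and however chaotic the motion in the other one. Finitely many species of different mass can be given independent targets. The only exception is the reflection-symmetric setup, in which a symmetric ensemble never acquires a current. Consequently, any current can be produced, with a velocity spread arbitrarily close to the minimum allowed by Liouville's theorem. Currents can be frozen indefinitely and reprogrammed any number of times without cooling.

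## I. Introduction

A periodically driven lattice can transport particles without a mean force if the drive breaks the relevant space-time symmetries [2,3]. In the Hamiltonian case, the current depends on how the ensemble populates the chaotic and regular parts of phase space [4]. Changing this population is therefore a way to control the current while an experiment is running.

Mukhopadhyay, Liebchen, Wulf and Schmelcher [1] showed numerically how to do this with a permanent "substrate" lattice and a switchable "carrier" lattice. Their scheme accelerates, freezes and slows a current by regulating the leakage through a cantorus. It has three limitations:

- The current saturates at a value comparable to the velocity spread.
- Slowing it requires a change of the driving phase.
- Control ends once the chaotic layers are filled, after about $4\times10^5$ periods. Laser cooling is proposed there as a reset.

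Later work obtained multiple reversals from spatially localized lattices [5] and species-selective transport from dissipative dynamics [6]. On the mathematical side, Kazandjian, Pozzoli and Sigalotti [7] proved that a density on the cylinder can be steered close to any of its rearrangements in arbitrarily short time. They use two independent potentials, $\cos x$ and $\sin x$, with unbounded amplitudes of either sign, which can overpower the background motion. The general criteria of Ref. [8] also use unbounded controls. Switching between two fixed flows has been shown to produce mixing [9], whereas reprogramming a current indefinitely requires undoing it.

Here we determine everything that the on/off switch of Ref. [1] can approximately achieve, and find that Liouville's theorem is the only obstruction. All three limitations disappear. The mechanism has three parts. First, the ensemble is moved from the chaotic sea to high velocities, where almost all motion lies on invariant curves. Next, weak kicks separated by long flights permute the particles along each curve. Finally, two crossing families of such curves allow particles to be sorted between curves. The argument is analytic throughout, and it gives no upper bound on the duration of a protocol.

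## II. Setup

We use the dimensionless model of Ref. [1], with the switch $u(t)$ written explicitly:

$$
\ddot x=\kappa\left[\sin(x+\alpha(t))+\gamma\,u(t)\sin(x+\beta(t))\right], \tag{1}
$$

$$
\alpha(t)=\nu\cos t,\qquad \beta(t)=2\nu\cos(2t+\phi)+\delta .
$$

Here $\kappa=1/\mu>0$ is the inverse of the mass parameter and $\gamma>0$ is the relative depth of the carrier. With $v=\dot x$, the Hamiltonian is $v^2/2+W$, where

$$
W=\kappa[\cos(x+\alpha)+\gamma u\cos(x+\beta)].
$$

We allow finitely many species $s$. They have distinct values $\kappa_s$, but share the other parameters and the switch. The phase space $M$ consists of one cylinder $(x\bmod 2\pi,\,v)$ for each species, and we regard $\kappa$ as a function on $M$. We write $d$ for distance on a cylinder and $|X|$ for the area of a measurable set. Null sets are ignored.

A *rearrangement* of $A\subset M$ is a measurable injection $h:A\to M$ that preserves area and species. It need not be continuous. A *protocol* is a function $u:[0,2\pi n]\to\{0,1\}$ with finitely many switches, and $\Phi_u$ is the resulting flow map.

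In the proofs we also allow piecewise continuous $u$ with values in $[0,1]$. We call their flow maps over whole numbers of periods *control maps*. They form a semigroup $\mathcal S$. Each is a globally Lipschitz, area-preserving diffeomorphism that changes $v$ by a bounded amount.

Every control map is a limit of protocols, uniformly on bounded sets. Indeed, on each cell of a fine time grid, keep the carrier on for a fraction equal to the mean of $u$. The time integrals of the force along the original trajectories converge uniformly, and Gronwall's inequality gives the claim. It therefore suffices to construct control maps.

We use two standard consequences of Lusin's theorem for rearrangements of sets of finite area [10]. Composition is continuous with respect to convergence in measure. Moreover, $h_n\to h$ in measure on $X$ implies $|h_nX\,\triangle\,hX|\to0$.

## III. Directed transport under lattice switches

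This section states the results. They are proved in Sec. IV.

**Theorem.** *Assume that $\nu\neq0$ or $\sin\delta\ne0$. Let $A\subset M$ be bounded, and let $h$ be a rearrangement of $A$ with bounded image. For every $\varepsilon>0$ there is a protocol $u$ such that*

$$
\int_A d\big(\Phi_u(z),h(z)\big)^2\,dz<\varepsilon . \tag{2}
$$

The assumption is necessary. If $\nu=0=\sin\delta$, every flow commutes with $(x,v)\mapsto(-x,-v)$, so a symmetric ensemble never carries a current. There is no condition on $\phi$ or on the sizes of $\gamma$ and $\kappa_s$. In particular, the theorem covers the parameters of Ref. [1].

Admissible targets include the boost $v\mapsto v+c$, the reversal $v\mapsto-v$, and the inverse of any earlier protocol. The last of these resets the device without dissipation. The protocol depends on $A$ and $h$, but not on how particles are distributed within $A$.

Now let each species have a bounded probability density $\rho_s$ of bounded support. Denote its mean velocity by $\bar v_s$ and the standard deviation of its velocity by $\Delta_s$. Let $\rho_s^*(a)$ be the decreasing rearrangement of $\rho_s$ as a function of area $a$, and put

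$$
\Delta_{s*}^2=\frac1{(4\pi)^2}\int_0^\infty a^2\rho_s^*(a)\,da . \tag{3}
$$

This is the spread obtained by Gardner's restacking [11], and no protocol can achieve $\Delta_s<\Delta_{s*}$.

**Corollary.** *Under the assumption of the theorem, choose any real numbers $c_s$ and any $\varepsilon>0$.*

1. *Some protocol gives $|\bar v_s-c_s|<\varepsilon$ and $\Delta_s<\Delta_{s*}+\varepsilon$ for all species at once.*
2. *Some protocol gives $|\bar v_s(t)-c_s|<\varepsilon$ for all species and all later times, with the carrier left off. If all $|c_s|$ are large enough, one protocol achieves both 1 and 2.*
3. *Both statements apply again to the resulting ensemble, with the same $\Delta_{s*}$.*

Any infinite sequence of currents can thus be produced, with each value chosen after the previous one has been held as long as desired. The efficiency $|\bar v_s|/\Delta_s$, which is of order one in Ref. [1], is unbounded.

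## IV. Discussion

### A. Phase space analysis at high velocity

We use the KAM theorem in the following form [12–14]. Consider a real-analytic integrable twist map of an annulus, with twist bounded away from zero. Perturb it to an exact symplectic real-analytic map that is $\epsilon$-close on a fixed complex neighborhood. For small $\epsilon$, invariant curves exist for a closed set of Diophantine rotation numbers. On a fixed smaller annulus:

- the missing rotation numbers and the area not covered by the curves have measure $O(\sqrt\epsilon)$;
- each curve lies within $O(\sqrt\epsilon)$ of the unperturbed circle with the same rotation number;
- one smooth change of coordinates turns the map into a rigid rotation on all the curves.

The constants depend only on the neighborhood and on bounds for the integrable map.

**Lemma 1.** *Let $u$ be $2\pi$-periodic and of class $C^8$, with one-period map $P$. For every sufficiently large integer $N_0$, each cylinder contains disjoint invariant curves $\Gamma_\omega$ winding around it, labeled by a closed set $\mathcal C\subset\{|\omega|\ge N_0\}$ of irrationals. Their union $\mathcal K$ has the following properties.*

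*(a) Near each bounded part of $\mathcal K$ there are smooth coordinates $(\vartheta,\omega)$. On $\mathcal K$ we have $P(\vartheta,\omega)=(\vartheta+2\pi\omega,\omega)$, and the area element is $j(\omega)\,d\vartheta\,d\omega$.*

*(b) The length of $[N,N+1]\setminus\mathcal C$ and the area of $\{N\le v\le N+1\}\setminus\mathcal K$ are $O(N^{-4})$ as $|N|\to\infty$.*

*(c) On $\Gamma_\omega$ we have $v=\omega-W(x,0)/\omega+O(\omega^{-2})$.*

*Proof.* Make the canonical transformation

$$
v=J+\partial_xS,\qquad \xi=x+\partial_JS,\qquad S=\sum_{n=1}^8S_n(x,t)J^{-n}.
$$

The new Hamiltonian is $\frac12(J+\partial_xS)^2+W+\partial_tS$. Choose trigonometric polynomials $S_n$ with zero mean in $x$ by setting $\partial_xS_1=-W$ and

$$
\partial_xS_{n+1}=K_n(t)-\partial_tS_n-\tfrac12\sum_{i+l=n}\partial_xS_i\,\partial_xS_l\qquad(1\le n\le7).
$$

Here $K_n$ removes the mean of the right side, and $K_1=0$. The Hamiltonian becomes

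$$
\tfrac12J^2+\sum_{n=2}^7K_n(t)J^{-n}+O(J^{-8}).
$$

The remainder contains at most eight derivatives of $u$. It is analytic in $(\xi,J)$, and the estimate holds in any fixed complex strip for large $|J|$.

On $|J-N|\le2$, the map $P$ is therefore $O(N^{-8})$-close to an integrable map with rotation angle $2\pi J+O(J^{-3})$. The KAM theorem applies uniformly in the integer $N$. From each band keep the curves with $\omega\in[N,N+1]$. Curves with different rotation numbers are disjoint, so different bands give disjoint compact sets, and their charts can be combined.

This proves (b) and the first two claims of (a). The area density is invariant under an irrational rotation, so it is independent of $\vartheta$ on almost every curve. Finally, $J=\omega+O(\omega^{-3})$ on $\Gamma_\omega$ and $v=J-W/J+O(J^{-2})$, which gives (c). ∎

Take $u\equiv0$. At whole periods, every orbit is confined by the nearest invariant curves. Within a period, a fast orbit changes $J$ by $O(J^{-8})$, while $v-J=O(1/J)$. With the carrier off we therefore have

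$$
|v(t)-v(0)|\le \frac{C}{1+|v(0)|}\qquad\text{for all }t. \tag{4}
$$

### B. Response to a weak modulation

A *reference modulation* is a $2\pi$-periodic function $u_*$ with values in $(0,1)$ that is $C^8$ but not $C^9$ on any interval. Examples arise by integrating a periodic, continuous, nowhere differentiable function of zero mean eight times, then rescaling and adding a constant.

Let $\Phi_t$ be the flow of $u_*$, and let $P=\Phi_{2\pi}$. For continuous $w$, define

$$
f_t=\big[\kappa\gamma\cos(x+\beta(t))\big]\circ\Phi_t,\qquad F_w=\int_0^{2\pi}w(t)f_t\,dt .
$$

The one-period map of $u_*+\eta w$ is $P\circ k$, where the "kick" $k$ is generated by the Hamiltonian $\eta w(t)f_t$. For smooth $\chi$,

$$
\chi\circ k=\chi+\eta\{\chi,F_w\}+O(\eta^2), \tag{5}
$$

uniformly on bounded sets.

The next lemma says that, to first order, every kick is available. Linearizing about a nontrivial control is the idea of Coron's return method [15]. Using roughness to separate Lie brackets is the idea behind Norris's lemma [16].

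**Lemma 2.** *Up to an additive constant on each cylinder, every smooth function on $M$ is a limit of functions $F_w$, uniformly with all derivatives on bounded sets.*

*Proof.* Let $\ell$ be a compactly supported distribution that annihilates all $F_w$ and the constants on each cylinder. By the Hahn–Banach theorem, it suffices to show that $\ell=0$. For smooth $G(z,t)$ put

$$
\langle G\rangle(t)=\ell\big(G(\cdot,t)\circ\Phi_t\big),
$$

and let $\mathcal N$ be the space of $G$ with $\langle G\rangle\equiv0$ on $[0,2\pi]$.

In the carrier frame $y=x+\beta$, $q=v+\dot\beta$, Eq. (1) reads

$$
\dot y=q,\qquad \dot q=E+\kappa\lambda(t)\sin y,\qquad E=a(t)+b(t)\cos y,
$$

with $a=\ddot\beta$, $b=\kappa\sin(\alpha-\beta)$ and $\lambda=\cos(\alpha-\beta)+\gamma u_*$. The space $\mathcal N$ contains $\kappa\cos y$ and the constants on each cylinder. Define

$$
D=\partial_t+q\partial_y+E\partial_q,\qquad L_n=\sin ny\,\partial_q,
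$$

$$
T_n=[L_n,D]=\sin ny\,\partial_y-nq\cos ny\,\partial_q .
$$

These operators satisfy

$$
2[T_1,L_n]=(n+1)L_{n+1}-(n-1)L_{n-1}. \tag{6}
$$

*Step 1: invariance.* We have

$$
\frac{d}{dt}\langle G\rangle=\langle DG\rangle+\lambda\langle\kappa L_1G\rangle .
$$

By induction, every $\langle G\rangle$ is $C^9$. Suppose that $G\in\mathcal N$ and that $\langle\kappa L_1G\rangle$ is nonzero somewhere. Then $\lambda$ is a quotient of $C^9$ functions on an interval, which is impossible. Hence $\mathcal N$ is invariant under $D$ and $\kappa L_1$. Taking commutators, it is also invariant under $\kappa T_1$ and $\kappa^2T_2$.

*Step 2: separating the species.* Direct calculation gives

$$
T_1\cos y=\tfrac12(\cos2y-1),\qquad \big(\tfrac32T_2-T_1^2\big)\cos2y=2\cos2y-2 .
$$

Thus $\kappa^{2i}\cos2y\in\mathcal N$ for all $i\ge1$. The numbers $\kappa_s^2$ are distinct and nonzero. By polynomial interpolation, $\mathcal N$ contains the function equal to $\cos 2y$ on any one cylinder and zero on the others.

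From now on we consider functions supported on one cylinder, where $\kappa$ is constant. By Eq. (6), their part of $\mathcal N$ is invariant under all $L_n$ and $T_n$.

*Step 3: odd functions of $y$.* We have $\cos4y=1+T_2\cos2y\in\mathcal N$. For $n=2,4$, the space $\mathcal N$ therefore contains

$$
Q_n=-n^{-1}D^2\cos ny=nq^2\cos ny+E\sin ny .
$$

It also contains

$$
\Xi=T_2Q_4+8Q_2=\sin2y\,\big[\partial_y(E\sin4y)+8E\big].
$$

This is an odd trigonometric polynomial in $y$. Its derivative equals $24(a+b)$ at $y=0$ and $24(a-b)$ at $y=\pi$.

The analytic functions $b$ and $a\pm b$ do not vanish identically. For $\nu=0$ we have $a=0$ and $b=-\kappa\sin\delta\neq0$. For $\nu\ne0$, the functions $0$ and $a$ have period $\pi$, but $b$ does not, because $b(t)-b(t+\pi)=2\kappa\sin\alpha\cos\beta$.

Fix $t$ with $a^2\ne b^2$. The values at time $t$ of the elements of $\mathcal N$ form a space $\mathcal N_t$ that is invariant under all $T_n$. Let $I$ be the set of polynomials $p(\zeta)$ such that $\sin ny\;p(\cos y)\in\mathcal N_t$ for all $n$. This is an ideal. Since $T_n\Xi=\sin ny\,\partial_y\Xi$, it contains a polynomial that is nonzero at $\zeta=\pm1$.

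If $p\in I$, applying $T_n$ to $\sin y\;p(\cos y)$ shows that $\zeta p-(1-\zeta^2)p'\in I$. The generator $p$ of $I$ thus divides $(1-\zeta^2)p'$, so its only possible roots are $\pm1$. These have been excluded, and $p$ is constant. Hence $\langle\sin ny\rangle(t)=0$ for a dense set of times, and by continuity for all times.

*Step 4: all polynomials.* We have $T_1D\sin y=-q$ and $Dq=a+b\cos y$, so $\cos y\in\mathcal N$. Applying the $T_n$ to $\cos y$ gives all cosines. Thus $\mathcal N$ contains all trigonometric polynomials in $y$.

Suppose that it contains $q^ig(y)$ for all $i\le n$ and all trigonometric polynomials $g$. Since $\mathcal N$ is closed under multiplication by smooth functions of $t$, the identity

$$
D(q^ng)=q^{n+1}g'+nq^{n-1}Eg
$$

shows that it contains $q^{n+1}g$ whenever $g$ has zero mean. The missing constant term is supplied by

$$
T_1(q^{n+1}\cos y)=-q^{n+1}\big[\sin^2y+(n+1)\cos^2y\big].
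$$

By induction, $\ell$ annihilates all polynomials in $q$ with trigonometric coefficients. These are dense among smooth functions, so $\ell=0$. ∎

### C. Echoes on invariant curves

A long flight turns a tiny change of rotation number into a finite change of angle. This is the principle of the plasma echo [17]. We combine it with a discrete version of the generation of maps by shears; see Ref. [18] for the smooth version.

Call a rearrangement $\sigma$ of a set $Z$ onto itself *realizable on $Z$* if there are $g_n\in\mathcal S$ with two properties:

- $g_n\to\sigma$ in measure on every bounded subset of $Z$;
- $\bigcup_ng_nA$ is bounded for every bounded $A\subset M$.

Products of maps realizable on $Z$ are realizable on $Z$.

**Lemma 3.** *Let $\mathcal K$ belong to a reference modulation. Every rearrangement $\sigma$ of $\mathcal K$ that maps each curve onto itself is realizable on $\mathcal K$.*

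*Proof.* Fix a compact set $K\subset\mathcal K$ consisting of all the curves in finitely many bands. Dependence on $\omega$ below includes dependence on the species.

*Step 1: one kick and one flight.* For a large integer $\tau$, apply $u_*+w/\tau$ for one period and $u_*$ for $\tau-1$ periods. The resulting map is $P^\tau k$.

The kick $k$ preserves area and tends to the identity uniformly on $K$. Thus $kK$ lies in a shrinking neighborhood of the compact set $K$, and $|K\setminus k^{-1}K|\to0$.

For the other points introduce $\psi=2\pi\tau\omega \bmod 2\pi$. By Eq. (5) and Lemma 1(a), $\omega$ changes by $O(1/\tau)$. Up to errors $O(1/\tau)$, the two angles change by

$$
\Theta_f:(\vartheta,\psi)\mapsto\big(\vartheta+\psi+f(\vartheta,\omega),\;\psi+f(\vartheta,\omega)\big), \tag{7}
$$

where $f=2\pi\{\omega,F_w\}=\pm2\pi j^{-1}\partial_\vartheta F_w$.

By Lemma 2, these functions $f$ approximate every measurable function on $K$ in measure. The condition of zero mean in $\vartheta$ is no obstacle, because it can be restored on an arbitrarily short arc.

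*Step 2: the limiting maps.* Treat $\psi$ as an independent angle, and allow arbitrary measurable $f$. The maps $\Theta_f$ preserve the product measure on $K\times(\mathbb R/2\pi\mathbb Z)$. In the coordinates $(\vartheta_1,\vartheta_2)=(\vartheta,\vartheta-\psi)$ they read

$$
(\vartheta_1,\vartheta_2)\mapsto\big(2\vartheta_1+f(\vartheta_1,\omega)-\vartheta_2,\;\vartheta_1\big).
$$

The choice $f=-2\vartheta_1$ gives the quarter turn $R$, with $R^4=\mathrm{id}$. The products $R^3\Theta_f$ are all the shears

$$
(\vartheta_1,\vartheta_2)\mapsto(\vartheta_1,\vartheta_2+g(\vartheta_1,\omega)).
$$

Conjugation by $R$ gives the shears in the other direction. Only forward evolution has been used.

Divide the torus into $n\times n$ equal cells, with $n$ even. The shears include every cyclic shift of one row or one column. The commutator of a row shift and a column shift is a 3-cycle. It involves their common cell, any chosen other cell of the row, and any chosen other cell of the column. The supports of these 3-cycles connect the grid, so they generate all even permutations of the cells.

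Any permutation of whole columns is even, since $n$ is even. We can therefore permute the $n$ arcs of $\vartheta$ arbitrarily, whatever the value of $\psi$. The shears may depend on $\omega$, so different permutations can be performed successively on different sets of curves.

On each curve, $\sigma$ is a limit in measure of permutations of $2^i$ equal arcs [10]. Choose the best permutation on each curve and take $i$ large. By dominated convergence, we obtain a product $\Theta_{f_m}\cdots\Theta_{f_1}$ whose $\vartheta$ component is as close in measure to that of $\sigma$ as we wish. By continuity of composition, this remains true when each $f_i$ is replaced by a sufficiently good smooth approximation from Step 1.

*Step 3: the actual dynamics.* Keep these $m$ kick profiles fixed and let $\tau\to\infty$. By area preservation, the set of points that leave $K$ at any of the $m$ kicks has area tending to zero. All other points follow the product of the maps (7), up to $O(1/\tau)$.

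By the Riemann–Lebesgue lemma, the pair $(z,2\pi\tau\omega(z))$ becomes equidistributed on $K\times(\mathbb R/2\pi\mathbb Z)$. The error $\min(1,d)$ is continuous in $\psi$, so its integral over $K$ tends to its integral over the product space. This is small by Step 2.

*Step 4: boundedness.* In any unit band of sufficiently high velocity, select $m+1$ invariant curves. The map $P$ carries no point across them, and for large $\tau$ each kick carries a point across at most one. No point crosses them all.

Hence, for any prescribed $N_1$, we can ensure that our control map sends $\{|v|\le N\}$ into $\{|v|\le N+C\}$ for all integers $0\le N\le N_1$. The constant $C$ is independent of $m$, $K$ and $N_1$. Letting $K$ and $N_1$ grow while the error tends to zero gives the required sequence. ∎

### D. Sorting the ballistic particles

Choose reference modulations $u_1$ and $u_2=u_1+\frac13$. Let $\mathcal K_1,\mathcal K_2$ be their sets of invariant curves, with a common large $N_0$ and rotation numbers $\omega_1,\omega_2$. Put $B=\mathcal K_1\cap\mathcal K_2$. Lemma 1(b) gives

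$$
\int_{M\setminus B}(1+v^2)\,dz<\infty . \tag{8}
$$

We call the parts $B_{s,\pm}$ of $B$ with a given species and sign of $v$ its *sectors*.

Let $\mathcal G$ be the group generated by the area-preserving involutions of $B$ that preserve the species and either $\omega_1$ or $\omega_2$. Extend such an involution by the identity to $\mathcal K_1$ or $\mathcal K_2$, respectively. Lemma 3 then shows that every element of $\mathcal G$ is realizable on $B$. All these maps preserve the same set $B$, so losses into the gaps between curves do not accumulate.

The next proof adapts Hopf's argument for two transverse foliations [19] and the exhaustion method for full groups [20].

**Lemma 4.**

*(a) Let $X,Y$ be disjoint sets of equal finite area in one sector. Some element of $\mathcal G$ exchanges subsets of $X$ and $Y$ that miss arbitrarily little area, and fixes all other points.*

*(b) Every rearrangement $h:X\to B$ of a set $X\subset B$ of finite area that preserves sectors is a limit in measure of control maps.*

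*Proof.* We first show that a subset $U$ of a sector is null or the whole sector if

$$
1_U=\chi_1(\omega_1)=\chi_2(\omega_2)
$$

almost everywhere on that sector. Consider positive velocities; the negative case is the same.

By Lemma 1(c), the velocities on two nearby curves of the two families differ at position $x$ by

$$
\omega_1-\omega_2+\frac{\kappa\gamma}{3\omega_1}\cos(x+\beta(0))+O(\omega_1^{-2}).
$$

For large $N_0$, this takes both signs whenever $|\omega_1-\omega_2|\le\kappa\gamma/(4\omega_1)$. The two curves then intersect, necessarily in $B$.

The map $z\mapsto(\omega_1,\omega_2)$ is locally Lipschitz and so sends null sets to null sets. Therefore $\chi_1(\omega_1)=\chi_2(\omega_2)$ for almost every such pair in $\mathcal C_1\times\mathcal C_2$. It follows that $\chi_1$ and $\chi_2$ equal a single constant on the parts of $\mathcal C_1$ and $\mathcal C_2$ in each interval $[\omega,\omega+\kappa\gamma/(8\omega)]$. By Lemma 1(b), each half of this interval meets both sets in positive measure. Overlapping intervals show that the constant is the same throughout the sector.

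Call a conjugate in $\mathcal G$ of a generating involution a *swap*. If we restrict a swap to an invariant subset and extend it by the identity, it remains a swap. Given $X$ of positive area in a sector, let $U$ be the essential union of the sets $\sigma X$ over all swaps $\sigma$.

Suppose that $1_U$ is not a function of $\omega_i$ on the sector, for $i=1$ or $i=2$. Then a positive measure of curves of that family meet both $U$ and $B\setminus U$ in positive length. Matching equal lengths in order of $\vartheta$ gives a generator $\iota$ that exchanges a set $Z\subset U$ of positive area with a set $Z'\subset B\setminus U$.

After shrinking $Z$, we have $Z\subset\sigma X$ for a single swap $\sigma$. Restrict $\sigma$ to $Z\cup\sigma Z\subset U$, so that it fixes $Z'$. The swap $\sigma\iota\sigma$ then sends $\sigma Z\subset X$ to $Z'$, contradicting the definition of $U$. Hence $U$ is the whole sector.

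Consequently, any two disjoint sets of positive area in a sector contain subsets of positive area that a swap exchanges while fixing everything else. A maximal family of such swaps with disjoint supports exhausts $X$ and $Y$. A finite subproduct proves (a).

For (b), partition all but a small part of $X$ into finitely many sets $X_i$, each in one sector, with $hX_i$ of small diameter. Sectors have infinite area. We can thus choose disjoint sets $Z_i$ in the corresponding sectors, outside $X\cup hX$, with $|Z_i|=|X_i|$. Use (a) to exchange every $X_i$ with $Z_i$, and then every $Z_i$ with $hX_i$. ∎

### E. Conversion between chaotic and ballistic motion

We next move particles into $B$ and between its sectors. No description of the chaotic sea is needed.

**Lemma 5.**

*(a) If $X,Y\subset M$ have finite area, then $\inf_{g\in\mathcal S}|gX\cap Y|=0$.*

*(b) For each species and sign, some $g\in\mathcal S$ satisfies $|gB_{s,\pm}\cap B_{s,\mp}|>0$.*

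*Proof.* Let $\varphi$ be a locally integrable function invariant under $\mathcal S$. It is invariant under $P$ and $P\circ k$, hence under the kicks $k$. Equation (5) gives $\int\varphi\{\chi,F_w\}\,dz=0$ for every smooth $\chi$ of compact support. By Lemma 2, $F_w$ can be replaced by any smooth function. Taking $v$, and locally $x$, shows that $\varphi$ is constant on each cylinder.

(a) We use the argument of Alaoglu and Birkhoff [21]. Each control map acts isometrically on $L^2(M)$ and maps the closed convex hull of $\{1_{gX}:g\in\mathcal S\}$ into itself. The unique element of least norm in this hull is therefore invariant. It is square integrable and constant on each cylinder, so it vanishes. Pairing with $1_Y$ proves (a).

(b) Let $U$ be the essential union of the sets $gB_{s,+}$, including $B_{s,+}$ itself. Then $gU\subset U$ for all $g\in\mathcal S$. Suppose that $U$ misses $B_{s,-}$. By Eq. (8), it differs by finite area from the half-cylinder $H=\{v>0\}$ of species $s$.

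Hamiltonian flows preserve $\oint v\,dx$, so $|gH\setminus H|=|H\setminus gH|$. This equality survives a change of $H$ by finite area, because $g$ preserves area. Hence $|U\setminus gU|=|gU\setminus U|=0$. The function $1_U$ is then invariant and nonconstant on a cylinder, a contradiction. The other sign is treated in the same way. ∎

**Lemma 6.** *Every rearrangement $h:A\to B$ of a set $A\subset M$ of finite area is a limit in measure of control maps.*

*Proof.* First suppose that $A\subset B$. Lemma 5(b) supplies $g_0\in\mathcal S$ and a set $\Pi\subset B_{s,+}$ of positive area with $g_0\Pi\subset B_{s,-}$. For every sector $B'$, the set $B'\cap g_0^{-1}B'$ has infinite area. This follows from Eq. (8), since $g_0$ changes $v$ by a bounded amount.

Take any $A_0\subset A\cap B_{s,+}$ with $|A_0|\le|\Pi|$. By Lemma 4(b), we may place $A_0$ in $\Pi$ and the rest of $A$ in the corresponding sets $B'\cap g_0^{-1}B'$. Then we apply $g_0$. The composite is a rearrangement into $B$ that changes the sector of $A_0$ and of nothing else. It is a limit in measure of control maps.

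Finitely many such operations, for both signs and all species, bring every point to the sector of its target. Lemma 4(b) then completes the rearrangement.

For general $A$, Lemma 5(a) and Eq. (8) give $g\in\mathcal S$ with $|gA\setminus B|$ arbitrarily small. Apply the first case to $hg^{-1}$ on $gA\cap B$. ∎

### F. From rearrangements to frozen currents

Convergence in measure does not yet control the current, since a few particles could acquire very large velocities. We now remove this possibility and reach targets outside $B$.

*Proof of the theorem.* First suppose that $hA\subset B$. Choose $V$ such that $hA\subset\{|v|\le V\}$ and each sector has area greater than one in $\{|v|\le V\}\setminus hA$. Let $0<\eta<\frac12$. By Lemma 6 there is $g\in\mathcal S$ such that

$$
gz\in hA\quad\text{and}\quad d(gz,hz)<\eta
$$

for all $z\in A$ outside an exceptional set of area less than $\eta$.

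The bounded set $X=gA\cap B\cap\{|v|>V\}$ has area less than $\eta$. By Lemma 4(a), some $\sigma\in\mathcal G$ moves almost all of $X$ into $\{|v|\le V\}$ and fixes the rest of $gA\cap B$. We can require that the integral of $v^2$ over the unmoved part of $X$ be less than $\eta$.

Let $g_n$ realize $\sigma$ on $B$. All the sets $g_ngA$ lie in one bounded set $\Omega$. Hence $g_ng\to\sigma g$ in mean square on $A\cap g^{-1}B$.

The remaining set $A_0=A\setminus g^{-1}B$ has area less than $\eta$. Put $Z=\sigma^{-1}(\Omega\cap B)$. The sets $g_nZ$ converge in area to $\Omega\cap B$ and are disjoint from $g_ngA_0$. Therefore $|g_ngA_0\cap B|\to0$. In the limit, the integral of $v^2$ over $g_ngA_0$ is at most

$$
m(\eta)=\sup\Big\{\int_Yv^2\,dz:\;Y\subset M\setminus B,\ |Y|\le\eta\Big\}.
$$

Combining these estimates gives

$$
\limsup_{n\to\infty}\int_Ad(g_ngz,hz)^2\,dz\le|A|\eta^2+C_V\big(\eta+m(\eta)\big),
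$$

where $C_V$ does not depend on $\eta$. By Eq. (8), the right side tends to zero with $\eta$.

For a general target, let $hA\subset\{|v|\le V\}$ and put $\Omega'=\{|v|\le V+1\}$. Lemma 5(a) gives $g'\in\mathcal S$ with $|\Omega'\cap g'(M\setminus B)|<\eta$. Redirect the points whose targets lie outside $g'B$ into $g'B\cap\{V<|v|\le V+1\}$, which has enough room on each cylinder.

This gives a rearrangement $h':A\to g'B$ whose squared error relative to $h$ is at most $C_V\eta$. The first part of the proof applies to $g'^{-1}h'$. Since $g'$ is Lipschitz, composing with it gives control maps that converge to $h'$ in mean square. Finally, we take $\eta$ small and replace the control map by a protocol as in Sec. II. ∎

*Proof of the corollary.* The band $|v-c|<r$ has area $4\pi r$. Every rearrangement of $\rho_s$ therefore has second moment at least $\Delta_{s*}^2$ about any $c$, with equality for the density $\rho_s^*(4\pi|v-c|)$.

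Cut the support of $\rho_s$ into sets on which $\rho_s$ is nearly constant. Stack them symmetrically about $v=c_s$ in order of decreasing density. This brings the mean and spread arbitrarily close to $c_s$ and $\Delta_{s*}$. Since $\rho_s$ is bounded, Eq. (2) controls both moments, proving statement 1.

For statement 2, choose a target with means close to $c_s$ in which all velocities $v'$ satisfy $|v'|\ge V$. For large $|c_s|$ the stacked target will do. Otherwise, split the species into two halves and translate them to large opposite velocities with the required mean. For a particle with actual velocity $v$ and target velocity $v'$,

$$
\frac1{1+|v|}\le\frac{1+|v-v'|}{1+V}.
$$

Equations (2) and (4) then bound the change of $\bar v_s$ after switching off by $O(1/V)$, uniformly in time. Take $V$ large.

A protocol followed by any finite waiting time preserves boundedness of the support and the function $\rho_s^*$. This proves statement 3. ∎

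## V. Experimental considerations

The theorem uses the same two lattices proposed for cold atoms in Ref. [1]. Only the carrier intensity is switched, and neither a phase change nor a measurement of the particles is needed. Species that differ in $m/V_S$, the ratio of mass to substrate depth, can be addressed independently by this one switch. Each protocol is finite, so it tolerates sufficiently small errors in the parameters and switching times.

The protocols constructed here may, however, be very long and may switch very rapidly, whereas the scheme of Ref. [1] needs only a few switches. We have no estimate of their duration or of the size of their error tolerance. Unlike in Ref. [7], arbitrarily short times are impossible, because $|\dot v|\le\kappa(1+\gamma)$. Noise, interactions and quantum effects are outside the theorem.

## VI. Conclusions

Unless the two lattices share a fixed reflection symmetry, switching the carrier approximates every area-preserving rearrangement between bounded sets, independently for each species. Currents can be set to any value, narrowed to the Liouville limit, frozen and reprogrammed indefinitely. The saturation and finite operating time found in Ref. [1] are thus properties of that particular switching scheme, and the device itself imposes neither. The main open question is how the shortest protocol grows with the required accuracy, especially when a minimum time between switches is imposed.
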